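# On the Optimal Redundancy of Row-by-Row Constrained Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parallel encoder writes $M$ tracks one row at a time, and each track must satisfy a one-dimensional (1-D) constraint presented by a graph with vertex set $V$. Tal, Etzion, and Roth constructed efficient encoders of this kind that need no decoding look-ahead and lose $O(|V|^2\log M)$ bits per row relative to capacity. We reduce the loss to $\frac12\log_2M+O(1)$ bits, with the same decoding window and near-linear running time. We also prove that this loss is optimal for every irreducible aperiodic graph whose out-degrees are not all equal.

The encoder stores information in the edge multiplicities of each row, and keeps them in range by linear feedback. With one row of look-ahead, we show that every integer number of bits below $M$ times the capacity is attainable for large $M$. Graphs without finite memory are treated as well.

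## I. Introduction

Consider the constraint $S=S(G)$ formed by the words read along the paths of a labeled directed graph $G=(V,E,L)$ over an alphabet $\Sigma$. Throughout, $G$ is deterministic and irreducible, and its adjacency matrix has Perron eigenvalue $\lambda>1$. Thus $\mathsf{cap}(S)=\log_2\lambda$. For the constructions, irreducibility costs nothing, since one may pass to a component of largest capacity. The graph has *memory* $\mathsf m$ if all paths generating the same word of length $\mathsf m$ end at the same vertex.

We use the model of [1], [2]. An *$M$-track parallel encoder* at rate $R$, with an *$(\mathsf m,\mathsf a)$-sliding-block decoder* (an $(\mathsf m,\mathsf a)$-SBD encoder), has the following properties.

1. At each stage $t=0,1,\dots$ it reads $MR$ bits and writes a row in $\Sigma^M$, which may depend on all inputs so far.
2. Each of the $M$ columns (tracks) of the output is a word of $S$.
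3. For $t\ge\mathsf m$, rows $t-\mathsf m,\dots,t+\mathsf a$ determine the input of stage $t$.

Its *redundancy* is $M(\mathsf{cap}(S)-R)$ bits per row. We regard $G$ as fixed, and all implied constants depend on $G$ only.

Halevy and Roth [2] proved, by a probabilistic argument, that $(0,0)$-SBD encoders approach capacity as $M\to\infty$. Tal, Etzion, and Roth [1] gave an efficient $(\mathsf m,0)$-SBD encoder for graphs with memory $\mathsf m$. Their main theorem bounds its redundancy by a term of order $|V|^2\log M$. More precisely, Stirling's formula shows that this redundancy is $\frac12(N_G-|V|)\log_2M+O(1)$, where $N_G$ is the number of nonzero entries in the adjacency matrix. Their encoder uses each transition the same number of times in every row, as do its adaptations to weak constraints [3], [4].

In this work we find the correct coefficient of $\log M$. Let $p$ be the period of $G$, and let $V_0,\dots,V_{p-1}$ be its cyclic classes. Call $G$ *cyclically regular* if the out-degree is constant on each class. For $p=1$, this means that all out-degrees are equal.

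**Theorem 1.**

(a) *Let $G$ have memory $\mathsf m$. For all sufficiently large $M$ there is an explicit $M$-track $(\mathsf m,0)$-SBD encoder with*

$$R\ge\mathsf{cap}(S)-\frac{\log_2M}{2M}-O\Big(\frac1M\Big).\tag{1}$$

*Encoding or decoding a row takes time $O(M\log^2M)$. If $G$ is cyclically regular, the logarithmic term in (1) can be omitted.*

(b) *Let $G$ not be cyclically regular; it need not have finite memory. If $p=1$, then every $M$-track $(\mathsf m',0)$-SBD encoder, for any $\mathsf m'$, has*

$$R\le\mathsf{cap}(S)-\frac{\log_2M}{2M}+O\Big(\frac1M\Big).$$

*If $p>1$, then every such encoder has $R\le\mathsf{cap}(S)-\Omega((\log M)/M)$.*

An example in Section V shows that the coefficient $\frac12$ in part (b) can fail when $p>1$. The next theorem shows that the logarithmic loss is due entirely to the absence of look-ahead.

**Theorem 2.** *Let $G$ have memory $\mathsf m$. For all sufficiently large $M$ there is an $M$-track $(\mathsf m,1)$-SBD encoder, with polynomial-time encoding and decoding, such that*

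$$MR=\lceil M\,\mathsf{cap}(S)\rceil-1.$$

Every encoder has $R\le\mathsf{cap}(S)$, so this rate is exactly optimal whenever $M\,\mathsf{cap}(S)$ is not an integer. Finally, the finite-memory hypothesis of [1] can be removed.

**Theorem 3.** *For any $G$ and all sufficiently large $M$, the constraint $S$ has*

(a) *an $(O(\log M),0)$-SBD encoder satisfying (1), with polynomial-time encoding and decoding;*

(b) *a $(0,0)$-SBD encoder with redundancy at most $\frac32\log_2M+O(1)$.*

These results are asymptotic, and we have not optimized the constants. Theorem 3(b) is an existence statement. For $(0,0)$-SBD encoders we do not close the gap between the coefficients $\frac12$ and $\frac32$.

The paper is organized as follows. Section II gives the consequence for two-dimensional (2-D) constraints. Section III describes the encoder in terms of a rule for choosing edge multiplicities, and Section IV constructs that rule. Sections V, VI, and VII prove Theorems 1(b), 2, and 3, respectively. The rate calculation for Theorem 1(a) is in the Appendix.

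## II. Two-dimensional constraints

In [1, Sec. II], a 2-D array is cut into $M$ vertical data strips, separated by merging strips. Each data strip is a track of a 1-D constraint $S(G)$, whose symbols are the rows of the strip. Any parallel encoder for $S(G)$ then yields a row-by-row encoder for the array with the same window, so our encoders can be substituted directly.

The main example of [1] is the square constraint, with data strips of width 9. Its graph has memory 1, 89 vertices, and 683 edges, and it is aperiodic with unequal out-degrees. The encoder of [1, Theorem 1] has redundancy $297\log_2M+O(1)$ on this graph, before the two improvement techniques of [1, Sec. VI] are applied. Theorem 1 gives $\frac12\log_2M+O(1)$, and shows that no encoder for these strips does better without look-ahead.

## III. Description of the encoder

Denote the start and end vertices of an edge $e$ by $\sigma(e)$ and $\tau(e)$. Let $x$ be a positive right Perron eigenvector, and put $\varphi_i=\ln x_i$. The maxentropic Markov chain on $G$ leaves $\sigma(e)$ along $e$ with probability

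$$q_e=\frac{x_{\tau(e)}}{\lambda x_{\sigma(e)}}.$$

Let $Q$ be its transition matrix on $V$, and let $\pi$ be its stationary distribution.

Note that $G$ is cyclically regular if and only if $\varphi$ is constant on each class. Indeed, if $x$ is constant on classes, then the eigenvector equation shows that the out-degrees are too. Conversely, if the out-degree on $V_c$ is $\delta_c$, then $(\prod_c\delta_c)^{1/p}$ is an eigenvalue with a positive eigenvector that is constant on classes.

The Kronecker power $G^{\otimes M}$ has as its edges the $M$-tuples of edges of $G$, labeled by rows. We call its vertices $\mathbf v\in V^M$ *states*. The *type* $r(\mathbf v)=(r_i)_{i\in V}$ counts the occurrences of each vertex in $\mathbf v$. The *height* of $\mathbf v$ is

$$\varphi(\mathbf v)=\sum_{k=1}^M\varphi_{v_k}=\langle r(\mathbf v),\varphi\rangle .$$

We write $\mathbb P$ for probabilities when the tracks move independently according to $q$. Given the start $\mathbf v$, each path of length $s$ from $\mathbf v$ to $\mathbf v'$ has probability

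$$\lambda^{-Ms}\,e^{\varphi(\mathbf v')-\varphi(\mathbf v)}.\tag{2}$$

A *multiplicity vector* for the type $r$ is a nonnegative integer vector $d=(d_e)_{e\in E}$ with $\sum_{\sigma(e)=i}d_e=r_i$ for all $i$. It has $\nu=|E|-|V|\ge1$ free coordinates. From a state of type $r$, the number of outgoing edges of $G^{\otimes M}$ that contain each $e$ exactly $d_e$ times is

$$\Delta(d)=\frac{\prod_{i\in V}r_i!}{\prod_{e\in E}d_e!}.$$

Choosing one of these edges amounts to choosing $\nu$ constant-weight binary words.

We use the fast enumerative coder of [1, Sec. VII], which builds on [5], [6]. For $\delta\le\ell\le M$, it maps $\log_2\binom\ell\delta-O(1)$ bits injectively to binary words of length $\ell$ and weight $\delta$, and both directions take time $O(M\log^2M)$. Hence $k(d)\ge\log_2\Delta(d)-O(1)$ bits can be stored in the choice of an edge with multiplicities $d$.

Our encoder is specified by an initial state $\mathbf v_0$ and a rule $d=d(r,\alpha)$. Here $\alpha$ ranges over a set $\mathcal A$ whose size is a power of 2, and the rule is injective in $\alpha$ for each $r$. Let $k$ be at most $k(d)$ for every $d$ that can arise. At the state $\mathbf v$, a row is encoded as follows.

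1. Read $\log_2|\mathcal A|$ bits as an element $\alpha\in\mathcal A$, and compute $d=d(r(\mathbf v),\alpha)$.
2. Pad $k$ further bits with zeros to length $k(d)$, and map them to an outgoing edge with multiplicities $d$.
3. Write the label of that edge, and move to its end state.

If $G$ has memory $\mathsf m$, the preceding $\mathsf m$ rows reveal $\mathbf v$. The current row then reveals the edge, because $G$ is deterministic. The decoder counts multiplicities to obtain $d$, and from it $\alpha$, and then inverts Step 2. So the encoder is $(\mathsf m,0)$-SBD, with $MR=\log_2|\mathcal A|+k$.

In [1] there is a single $d$, and fixing each of its free coordinates costs $\frac12\log_2M$ bits. By (2), the quantity that must be held steady is the height. We will spend one coordinate on this and recover the cost of the others through $\alpha$.

## IV. Computing good multiplicities

Vectors indexed by $V$ are row vectors, and $\mathbf 1_i$ is the unit vector of the vertex $i$. Let $Z\subseteq\mathbb R^V$ be the space of vectors that sum to zero on each cyclic class. Then $ZQ\subseteq Z$.

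For a state $\mathbf v$, let $\bar r(\mathbf v)$ be the vector that has the same class sums as $r(\mathbf v)$ and is proportional to $\pi$ within each class. Put

$$z(\mathbf v)=r(\mathbf v)-\bar r(\mathbf v)\in Z.$$

Along every edge $\mathbf v\to\mathbf v'$ we have $\bar r(\mathbf v')=\bar r(\mathbf v)Q$. Fix $\mathbf v_0$ with $r(\mathbf v_0)=M\pi+O(1)$. Then $z(\mathbf v_0)=O(1)$, and since $Q$ is stochastic,

$$\bar r(\mathbf v)=M\pi+O(1)\quad\text{for every state reachable from }\mathbf v_0.\tag{3}$$

For each vertex $i$, select one outgoing edge $e_i$. Call the remaining edges $f_1,\dots,f_\nu$, and define

$$b_j=\mathbf 1_{\tau(f_j)}-\mathbf 1_{\tau(e_{\sigma(f_j)})},\qquad B=\operatorname{span}\{b_1,\dots,b_\nu\}\subseteq Z.$$

Thus $B$ consists of the directions in which the encoder can move the next type. For every edge $e$,

$$\mathbf 1_{\tau(e)}-\mathbf 1_{\sigma(e)}Q\in B.\tag{4}$$

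It is not enough to correct the height greedily at each row. The height may respond to a correction only several rows later, and the corrections may destabilize other coordinates of the type. The next lemma handles both problems. It is an instance of the controllability-subspace method of linear control theory [7]; we prove it directly.

**Lemma 4.** *There are a nilpotent linear map $T:Z\to Z$ and a subspace $Y\subseteq Z$ such that*

(i) *$zT-zQ\in B$ for all $z\in Z$;*

(ii) *$YT\subseteq Y$, and $\langle y,\varphi\rangle=0$ for all $y\in Y$;*

(iii) *$B\cap Y$ has codimension at most 1 in $B$.*

*If $G$ is cyclically regular, one may take $Y=Z$.*

*Proof.* A *trajectory* is a sequence $(z_t)_{t\ge0}$ in $Z$, with finitely many nonzero terms, such that $z_{t+1}-z_tQ\in B$ for all $t$. It is *silent* if $\langle z_t,\varphi\rangle=0$ for all $t$. Let $Z_s$ be the space of initial terms of trajectories that vanish for $t\ge s$. Define $Y_s$ in the same way for silent trajectories, and put $Y=\bigcup_sY_s$.

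We claim that $\bigcup_sZ_s=Z$. Two vertices $i,j$ in the same class are joined to a common vertex by paths $(i_t)$ and $(j_t)$ of equal length. By (4), the sequence $\mathbf 1_{i_t}-\mathbf 1_{j_t}$, continued by zeros, is a trajectory. The vectors $\mathbf 1_i-\mathbf 1_j$ span $Z$, which proves the claim. If $G$ is cyclically regular, then every trajectory is silent, and so $Y=Z$.

Choose a basis of $Z$ adapted to the chain

$$0=Y_0\subseteq Y_1\subseteq\dots\subseteq Y\subseteq Y+Z_1\subseteq Y+Z_2\subseteq\dots\subseteq Z,$$

taking the vectors added at $Y+Z_s$ from $Z_s$. For each basis vector $z_0$, take a trajectory witnessing its membership in the relevant $Y_s$ or $Z_s$, and set $z_0T=z_1$. The tail of a trajectory is a trajectory, and the tail of a silent one is silent. Hence

$$Y_sT\subseteq Y_{s-1}\qquad\text{and}\qquad(Y+Z_s)T\subseteq Y+Z_{s-1}.$$

It follows that $T$ is nilpotent and that (i) and (ii) hold.

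For (iii), it suffices to show that any two independent vectors $b,b'\in B\setminus Y$ have a nonzero linear combination in $Y$. Write trajectories starting at $b$ and $b'$ as vector polynomials $F(X)=\sum_tz_tX^t$ and $F'(X)$. Because their initial terms lie in $B$, all the shifts $X^uF$ and $X^uF'$ with $u\ge0$ are trajectories.

The scalar polynomials $h=\langle F,\varphi\rangle$ and $h'=\langle F',\varphi\rangle$ are nonzero, since $b,b'\notin Y$. Let $X^u$ be the highest power of $X$ that divides both. Then

$$X^{-u}(h'F-hF')$$

is a linear combination of shifts, so it is a trajectory, and it is silent. Its initial term is $h'_ub-h_ub'$, where $h_u$ and $h'_u$ are the coefficients of $X^u$. This term is nonzero and lies in $Y$. ∎

We now define the rule. By (i), there are linear functionals $\gamma_j$ on $Z$ with

$$zT-zQ=\sum_{j=1}^\nu\gamma_j(z)\,b_j.$$

By (iii), after renumbering the edges $f_j$, there are reals $\kappa_j$ such that $b_j+\kappa_jb_\nu\in Y$ for all $j<\nu$.

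Let $K$ be the largest power of 2 not exceeding $\sqrt M$, and let $\mathcal A=\{0,\dots,K-1\}^{\nu-1}$. Given $\alpha\in\mathcal A$, put $\alpha_\nu=\sum_{j<\nu}\kappa_j\alpha_j$. Then

$$\sum_{j=1}^\nu\alpha_jb_j\in Y.\tag{5}$$

If $G$ is cyclically regular, (5) holds for all $\alpha$. In that case we take $\mathcal A=\{0,\dots,K-1\}^\nu$, with $\alpha_\nu$ free.

At a state of type $r$, with $z=z(\mathbf v)$, set

$$d_{f_j}=\big\lfloor r_{\sigma(f_j)}q_{f_j}+\gamma_j(z)\big\rfloor+\lfloor\alpha_j\rfloor,\qquad d_{e_i}=r_i-\sum_{j:\,\sigma(f_j)=i}d_{f_j}.\tag{6}$$

Given $r$, the free digits $\alpha_j$ are read off from $d$ by subtraction. So the rule is injective in $\alpha$.

The first floor in (6) is applied to a linear form in $r$. Its coefficients, and the numbers $\kappa_j$, are obtained from $q$ and $\varphi$ by a computation that does not depend on $M$. The encoder and decoder use the same rational approximations to these numbers, accurate to within $1/M$. With the exact constants on the right-hand side, we still have

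$$d_{f_j}=r_{\sigma(f_j)}q_{f_j}+\gamma_j(z)+\alpha_j+\epsilon_j,\qquad\epsilon_j=O(1).\tag{7}$$

**Example.** The running example of [1] has the edges $1\to1$, $1\to2$, $2\to1$, $2\to3$, and $3\to1$. Here $\nu=2$ and $\varphi\approx(0,-0.175,-0.609)$. Since $B=Z$, we can take $T=0$ and $Y=\{z\in Z:\langle z,\varphi\rangle=0\}$. Rule (6) becomes

$$d_{1\to2}=\lfloor M\pi_2\rfloor+\alpha_1,\qquad d_{2\to3}=\lfloor M\pi_3\rfloor+\lfloor-(\varphi_2/\varphi_3)\,\alpha_1\rfloor .$$

The digit $\alpha_1$ carries $\frac12\log_2M-O(1)$ bits, and its effect on the height is cancelled by $d_{2\to3}$. ∎

**Lemma 5.** *For sufficiently large $M$, rule (6) always produces a multiplicity vector. Uniformly over all stages $t$ and all inputs,*

$$r(\mathbf v_t)=M\pi+O(\sqrt M),\qquad d_e=r_{\sigma(e)}q_e+O(\sqrt M),\qquad\varphi(\mathbf v_t)=M\langle\pi,\varphi\rangle+O(1).$$

*Proof.* We use induction on $t$, and write $z_t=z(\mathbf v_t)$. Suppose that the stages before $t$ have been carried out. At each of them, the next type is

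$$rQ+\sum_j\big(d_{f_j}-r_{\sigma(f_j)}q_{f_j}\big)b_j.$$

By (5) and (7), for $s<t$ we therefore have

$$z_{s+1}=z_sT+y_s+w_s,\qquad y_s\in Y,\quad y_s=O(\sqrt M),\quad w_s=O(1).$$

These bounds do not depend on $z_s$. Since $T^{|V|}=0$,

$$z_t=z_0T^t+\sum_{0\le u<\min(t,|V|)}(y_{t-1-u}+w_{t-1-u})T^u.$$

Hence $z_t=O(\sqrt M)$. By Lemma 4(ii), the terms $y_sT^u$ are orthogonal to $\varphi$, so $\langle z_t,\varphi\rangle=O(1)$.

Together with (3), this proves the first and third estimates. The second follows from (6) and (7). In particular, every $d_e$ is positive for large $M$, so stage $t$ can be carried out. ∎

Theorem 1(a) now reduces to an application of Stirling's formula, which is given in the Appendix.

## V. A matching upper bound on the rate

We first reduce to a set of *principal states* in the sense of Franaszek [8]; see [9] for their use in serial coding. This reduction is standard, but we include it for our model. Put $n=2^{MR}$.

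**Lemma 6.** *If an $(\mathsf m',0)$-SBD encoder at rate $R$ exists, then there is a nonempty set $P\subseteq V^M$ such that each state in $P$ has at least $n$ edges into $P$.*

*Proof.* For an input history $w$ of at least $\mathsf m'$ stages, let $U(w)\ne\emptyset$ be the set of end states of the paths in $G^{\otimes M}$ that generate its output. By decodability, the $n$ one-stage extensions $w'$ of $w$ produce distinct rows. Each $U(w')$ is the image of $U(w)$ under the partial map that follows the corresponding row. So $|U(w')|\le|U(w)|$, and equality forces this map to be defined on all of $U(w)$.

Choose $w$ with $|U(w)|$ minimal. Equality then holds at every step beyond $w$. Take $P$ to be the union of $U(w)$ and the sets $U(w')$ over all extensions $w'$ of $w$, of any length. ∎

For the rest of this section, $G$ is not cyclically regular. We use the following consequence of the Berry–Esseen theorem.

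(∗) *Suppose that a sum of independent random variables includes $N$ copies of a fixed nonconstant bounded variable. Then the sum lies in any given unit interval with probability $O((1+N)^{-1/2})$.*

**Lemma 7.** *There is a constant $s_0$ such that $n=O(\lambda^MM^{-1/(2s_0)})$.*

*Proof.* Some class $V_c$ contains two different values of $\varphi$. Choose $s_0$ so that, for every vertex $i$, there is $s\in\{1,\dots,s_0\}$ for which paths of length $s$ lead from $i$ to all of $V_c$.

Let $\mathbf v$ have the least height in $P$. Some vertex $i$ occurs in $\mathbf v$ at least $M/|V|$ times; take the corresponding $s$. At least $n^s$ paths of length $s$ lead from $\mathbf v$ to states of no smaller height. By (2) and (∗),

$$n^s\le\lambda^{Ms}\sum_{u\ge0}e^{-u}\,\mathbb P\big(\varphi(\mathbf v_s)-\varphi(\mathbf v)\in[u,u+1)\big)=O(\lambda^{Ms}/\sqrt M),$$

where $\mathbf v_s$ is the state reached from $\mathbf v$ after $s$ steps. ∎

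To obtain the sharp coefficient, we must show that the factor $\sqrt M$ is lost at every step, and not merely once in $s$ steps.

Let $h\ge1$ be the least integer such that two paths of length $h$ in $G$, with a common start, end at different values of $\varphi$. All paths of length $h-1$ from a vertex $i$ then end at the same value of $\varphi$, which we call $\psi_i$. Put $\psi(\mathbf v)=\sum_k\psi_{v_k}$. Along every path in $G^{\otimes M}$,

$$\varphi(\mathbf v_{t+h-1})=\psi(\mathbf v_t).\tag{8}$$

Let $V^*$ be the set of vertices having two successors with different values of $\psi$. It is nonempty by the choice of $h$. Let $r^*(\mathbf v)$ be the number of entries of $\mathbf v$ that lie in $V^*$.

**Lemma 8.** *If $V^*$ meets every cyclic class, and in particular if $p=1$, then $n=O(\lambda^M/\sqrt M)$.*

*Proof.* Put $\eta=\ln(\lambda^M/n)$. We may assume that $\eta\le\ln M$, since otherwise we are done.

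Keep exactly $n$ edges from each state of $P$ into $P$. Consider the random walk $(\mathbf v_t)_{t\ge0}$ that chooses uniformly among the kept edges, started from a stationary distribution. Denote its law by $\mu$ and its expectation by $\mathrm E$.

The increments $\xi_t=\varphi(\mathbf v_{t+1})-\varphi(\mathbf v_t)$ are identically distributed, with mean zero. By (2), a kept edge $\mathbf e$ with increment $\xi$ satisfies

$$1/n=\mathbb P(\mathbf e)\,e^{\eta-\xi}.\tag{9}$$

We bound $\mathrm E\,e^X$ from both sides, where

$$X=\xi_0-\tfrac14|\xi_{h-1}|.$$

*Lower bound.* Write $X^+=\max(X,0)$. We have $e^X\ge1+X$, and also $e^X\ge X^+\ge\xi_0^+-\frac14|\xi_{h-1}|$. Since $\xi_0$ has mean zero, $\mathrm E\,\xi_0^+=\frac12\mathrm E|\xi_0|$. Adding the two inequalities gives

$$2\,\mathrm E\,e^X\ge1+\mathrm E\,\xi_0+\mathrm E\,\xi_0^+-\tfrac12\mathrm E|\xi_{h-1}|=1.\tag{10}$$

*Upper bound.* By (8), $\xi_{h-1}=\psi(\mathbf v_1)-\psi(\mathbf v_0)$, so $X$ depends only on the first edge. By (9),

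$$\mathrm E[e^X\mid\mathbf v_0]\le e^\eta\sum_{\mathbf e:\,\mathbf v_0\to\mathbf v'}\mathbb P(\mathbf e)\,e^{-|\psi(\mathbf v')-\psi(\mathbf v_0)|/4}=O\Big(\frac{e^\eta}{\sqrt{1+r^*(\mathbf v_0)}}\Big).\tag{11}$$

For the last step, some vertex of $V^*$ occurs at least $r^*(\mathbf v_0)/|V|$ times in $\mathbf v_0$. We apply (∗) to $\psi(\mathbf v')$ and sum over unit intervals.

*The size of $r^*$.* By the hypothesis on $V^*$, there are constants $s$ and $\delta>0$ such that a track starting at any vertex lies in $V^*$ after $s$ steps with $\mathbb P$-probability at least $2\delta$. By Hoeffding's inequality, the event

$$\mathcal B=\{r^*(\mathbf v_s)<\delta M\}$$

has $\mathbb P(\mathcal B)\le e^{-2\delta^2M}$ from every initial state.

Give $\mathbb P$ the same initial distribution as $\mu$. By (9), the relative entropy of $\mu$ with respect to $\mathbb P$, on paths of length $s$, is $\mathrm E\sum_{t<s}(\eta-\xi_t)=s\eta$. The data-processing inequality yields

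$$s\eta\ge\mu(\mathcal B)\ln\frac1{\mathbb P(\mathcal B)}-\ln2.$$

Thus $\mu(\mathcal B)=O((\log M)/M)$. By stationarity,

$$\mathrm E\,(1+r^*(\mathbf v_0))^{-1/2}\le(\delta M)^{-1/2}+\mu(\mathcal B)=O(M^{-1/2}).$$

Combining this with (10) and (11) gives $e^\eta=\Omega(\sqrt M)$. ∎

Lemmas 6–8 prove Theorem 1(b). Lemma 8 also gives the coefficient $\frac12$ for periodic graphs that satisfy its hypothesis. Some such hypothesis is necessary.

**Example.** Take vertices $0,1,2$. Place one edge from $0$ to $1$, four from $0$ to $2$, eight from $1$ to $0$, and two from $2$ to $0$, all with distinct labels. Then $\lambda=4$ and $p=2$, and the graph is not cyclically regular.

Start all tracks at $0$, and send exactly $k=\lfloor M/2-\frac18\log_2M\rfloor$ of them to vertex $1$. There are $\binom Mk4^{M-k}$ ways to do this, and then $8^k2^{M-k}$ ways to return all tracks to $0$. Both numbers are $\Theta(4^MM^{-1/4})$. Alternating the two steps gives a $(1,0)$-SBD encoder with redundancy $\frac14\log_2M+O(1)$. ∎

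## VI. Coding with one row of look-ahead

With look-ahead, the height no longer needs to be held steady. We apply one round of state splitting [10] to the states of nearly stationary type, in a form that can be computed without listing the states.

*Proof of Theorem 2.* Since $zQ^s\to0$ for every $z\in Z$, there is $s_1$ such that $\|zQ^{s_1}\|_1\le\frac12\|z\|_1$ on $Z$. The norm $\|z\|=\sum_{s<s_1}\|zQ^s\|_1$ then satisfies

$$\|zQ\|\le\Big(1-\frac1{2s_1}\Big)\|z\|.$$

Let $P$ consist of the states $\mathbf v$ such that $\bar r(\mathbf v)=\bar r(\mathbf v_0)Q^t$ for some $t$, and $\|z(\mathbf v)\|\le\epsilon M$. Fix a rational $\epsilon>0$ so small that, for large $M$, every $\mathbf v\in P$ satisfies

$$|\varphi(\mathbf v)-\varphi(\mathbf v_0)|\le\tfrac18M\ln\lambda.$$

For one step $\mathbf v\to\mathbf v'$ under $\mathbb P$, the vector $z(\mathbf v')-z(\mathbf v)Q$ is a sum of $M$ independent bounded vectors of mean zero. By the contraction above and Hoeffding's inequality, $\mathbb P(\mathbf v'\notin P)\le e^{-\Omega(M)}$ for all $\mathbf v\in P$.

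Define

$$\hat x(\mathbf v)=\lambda^{\lceil M/4\rceil}e^{\varphi(\mathbf v)-\varphi(\mathbf v_0)},\qquad y(\mathbf v)=\lfloor\hat x(\mathbf v)\rfloor,\qquad H=\lceil\lambda^{M/2}\rceil.$$

On $P$ we have $\lambda^{M/8}\le\hat x\le H$ for large $M$. By (2), for $\mathbf v\in P$,

$$\sum_{\mathbf e:\,\mathbf v\to\mathbf v'\in P}y(\mathbf v')\ge(1-\lambda^{-M/8})\,\lambda^M\hat x(\mathbf v)\,\mathbb P(\mathbf v'\in P).$$

Consequently, there is a constant $c>0$ such that, for large $M$, every integer $n\le(1-e^{-cM})\lambda^M$ satisfies

$$\sum_{\mathbf e:\,\mathbf v\to\mathbf v'\in P}y(\mathbf v')\ge(n+H)\,y(\mathbf v).\tag{12}$$

*Encoding.* The encoder keeps a pair $(\mathbf v,s)$, with $\mathbf v\in P$ and $0\le s<y(\mathbf v)$. It starts at $(\mathbf v_0,0)$. List the pairs $(\mathbf e,s')$, where $\mathbf e:\mathbf v\to\mathbf v'\in P$ and $0\le s'<y(\mathbf v')$, ordered first by $\mathbf e$ and then by $s'$. Number the positions from 0.

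On input $u\in\{0,\dots,n-1\}$, select the pair in position $s(n+H)+u$, which exists by (12). Write the label of $\mathbf e$, and move to $(\mathbf v',s')$.

*Decoding.* The pairs with a given $\mathbf e$ occupy at most $H$ consecutive positions. Positions used for different values of $s$ differ by more than $H$. So the edge traversed at a stage determines the value of $s$ held at the start of that stage.

Rows $t-\mathsf m,\dots,t+1$ determine the edges of stages $t$ and $t+1$. They therefore determine the pair $(\mathbf e,s')$ selected at stage $t$. The position of this pair, taken modulo $n+H$, is $u$.

*Complexity.* Order the edges first by multiplicity vector, and then by their exact enumerative index [5]. There are $O(M^\nu)$ multiplicity vectors, and each determines both $y(\mathbf v')$ and whether $\mathbf v'\in P$. These quantities are computed exactly in $\mathbb Q(\lambda)$. Positions can thus be converted to pairs, and back, in polynomial time.

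*Rate.* Put $k=\lceil M\log_2\lambda\rceil-1$, so that $\Lambda=M\ln\lambda-k\ln2>0$. Baker's theorem [11, Theorem 3.1] implies that a nonzero integer linear combination of the logarithms of fixed algebraic numbers, with coefficients $O(M)$, has absolute value at least $M^{-O(1)}$. Since $\lambda$ is algebraic, for large $M$ we get

$$2^k/\lambda^M=e^{-\Lambda}\le1-e^{-cM}.$$

We may therefore take $n=2^k$. ∎

## VII. Graphs without finite memory

The encoding procedure of Sections III and IV does not use finite memory. Only the decoder does, in order to learn the state. We give two ways around this.

### A. Keeping the tracks synchronized

*Proof of Theorem 3(a).* Replace $G$ by the minimal deterministic presentation of $S$, which is irreducible and has the same $\lambda$. It has a *synchronizing word*: a nonempty word $\omega\in S$ such that all paths generating $\omega$ end at one vertex [12, Sec. 3.3].

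The *age* $A$ of a track is the number of rows written since it last completed an occurrence of $\omega$, or since the start if it has completed none. Let $W\ge1$ be the number of further steps, under $q$, until it next completes one. The law of $W$ depends only on the current vertex and the last $|\omega|-1$ symbols. By irreducibility, $W$ has a uniformly exponential tail. Fix a rational $\beta>1$ and a constant $C$ such that $\mathrm E\,\beta^{2W}\le C$ in all cases, where the expectation is under $q$.

Give the track the weight

$$g=\big\lceil\beta^A\,\mathrm E\,\beta^{2W}\big\rceil\ge\beta^A.$$

If the next step completes $\omega$, the new weight $g'$ is at most $C+1$. Otherwise, $A$ increases by 1 and $W$ decreases by 1. Hence one step under $q$ gives

$$\mathrm E\,g'\le g/\beta+C+1.$$

We maintain the condition that the total weight of the tracks is at most $\Gamma M$, where $\Gamma$ is a large constant. It holds initially. Suppose that it holds now, and choose $d$ by (6).

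In a uniformly random choice among the $\Delta(d)$ edges, a track at $\sigma(e)$ takes $e$ with probability $d_e/r_{\sigma(e)}$. By Lemma 5, this equals $q_e(1+O(M^{-1/2}))$. The expected new total weight is therefore at most

$$(1+O(M^{-1/2}))\,(\Gamma/\beta+C+1)\,M\le(1-\delta)\Gamma M,$$

for a constant $\delta>0$, once $\Gamma$ and $M$ are large. By Markov's inequality, at least $\delta\Delta(d)$ of the edges preserve the condition. Use only these edges in Step 2 of the encoder. This costs $O(1)$ bits and does not affect Lemma 5, so the calculation in the Appendix still gives (1).

The permitted edges can be enumerated in polynomial time by dynamic programming over the tracks. Indeed, the number of ways to complete a partial choice depends only on the track index, the remaining multiplicities, and the remaining integer weight budget.

All ages stay at most $\log_\beta(\Gamma M)$. Put $\mathsf m=\lfloor\log_\beta(\Gamma M)\rfloor+|\omega|$. At any stage $t\ge\mathsf m$, every track contains $\omega$ within the preceding $\mathsf m$ rows. These rows thus reveal the vertex and the weight data of every track, and the decoder can invert the encoding. ∎

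### B. Decoding from a single row

Here we use a probabilistic argument, in the spirit of [2]. The new ingredient is the set of states to which it is applied.

*Proof of Theorem 3(b).* Let $P$ be the set of states reachable by the encoder of Sections III and IV. By the Appendix, each of them has at least $n_0=\Omega(\lambda^M/\sqrt M)$ edges into $P$. These edges have distinct labels.

Let $n$ be the largest power of 2 not exceeding $n_0/(M\ln(2|V||\Sigma|))$. Color the rows in $\Sigma^M$ independently and uniformly with $n$ colors. The probability that some state of $P$ misses some color on its edges into $P$ is at most

$$|V|^M\,n\,e^{-n_0/n}\le|V|^M|\Sigma|^M(2|V||\Sigma|)^{-M}<1.$$

Fix a coloring for which no color is missed. The encoder follows an edge into $P$ whose color is the input, and the decoder outputs the color of the row. Since $n=\Omega(\lambda^MM^{-3/2})$, the claim follows. ∎

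## Appendix

*Proof of Theorem 1(a).* Consider any stage, with current state $\mathbf v$, next state $\mathbf v'$, and multiplicities $d$. By Lemma 5, every $d_e$ is $\Theta(M)$. For a vertex $i$ of out-degree $\delta_i$, Stirling's formula gives

$$r_i!\prod_{\sigma(e)=i}\frac{q_e^{d_e}}{d_e!}=\Theta\big(M^{-(\delta_i-1)/2}\big)\exp\Big(-\sum_{\sigma(e)=i}d_e\ln\frac{d_e}{r_iq_e}\Big).$$

By the inequality $\ln u\le u-1$ and Lemma 5, the sum in the exponent is at most

$$\sum_{\sigma(e)=i}\frac{(d_e-r_iq_e)^2}{r_iq_e}=O(1).$$

Multiplying over $i$, and using $\sum_i(\delta_i-1)=\nu$, we obtain

$$\Delta(d)\prod_{e\in E}q_e^{d_e}=\Omega(M^{-\nu/2}).$$

By (2) and the height estimate in Lemma 5,

$$\prod_{e\in E}q_e^{d_e}=\lambda^{-M}e^{\varphi(\mathbf v')-\varphi(\mathbf v)}=\Theta(\lambda^{-M}).$$

Hence $\Delta(d)=\Omega(\lambda^MM^{-\nu/2})$, uniformly over all stages and inputs. We may therefore take

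$$k=M\log_2\lambda-\tfrac\nu2\log_2M-O(1).$$

Since $\log_2|\mathcal A|=\frac{\nu-1}2\log_2M-O(1)$,

$$MR=\log_2|\mathcal A|+k=M\,\mathsf{cap}(S)-\tfrac12\log_2M-O(1).$$

If $G$ is cyclically regular, then $\mathcal A$ has $\nu$ digits and the logarithmic terms cancel.

Each row requires $O(1)$ passes over the tracks, $O(1)$ operations on $O(\log M)$-bit numbers to evaluate (6), and $\nu$ calls to the enumerative coder. The total time is $O(M\log^2M)$. ∎
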